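\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Lbar}{\overline{L}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Collision of orbits without equidistribution]{Collision of orbits in positive characteristic without heights or equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a field of characteristic $p>0$, let $d\ge 2$, and let $\alpha_1,\alpha_2,\beta\in L$ be points which are not all algebraic over $\mathbb{F}_p$. Asgarli and Ghioca determined when there are infinitely many $\lambda\in\overline{L}$ for which the orbits of $\alpha_1$ and $\alpha_2$ under $z^d+\lambda$ both pass through $\beta$. We give a short, elementary and self-contained proof of their theorem. The earlier proofs rest on canonical heights and on the equidistribution of points of small height. We replace these tools by one explicit polynomial, built from the first two iterates of $\alpha_1$ and $\alpha_2$, and an estimate for a Vandermonde determinant.
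\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$, and $f^n$ stands for the $n$-th iterate of a map $f$. We fix an integer $d\ge2$, a field $L$ of characteristic $p>0$ and an algebraic closure $\Lbar$; algebraic closures of subfields of $L$ are taken inside $\Lbar$. For $\lambda\in\Lbar$ we put $f_\lambda(z):=z^d+\lambda$. Given \emph{starting points} $\alpha_1,\alpha_2\in L$ and a \emph{target point} $\beta\in L$, we study the set
\[
C=C(\alpha_1,\alpha_2;\beta):=\left\{\lambda\in\Lbar : f_\lambda^m(\alpha_1)=f_\lambda^n(\alpha_2)=\beta\text{ for some }m,n\in\N\right\}.
\]
We also put $\delta_1:=\alpha_2-\alpha_1$ and $\delta_2:=\beta-\alpha_1$.

\subsection{Unlikely intersections for the family $z^d+\lambda$}

According to the principle of unlikely intersections, an overdetermined condition on a parameter should hold only finitely often, unless a relation valid for the whole family explains it. The model result in dynamics is due to Baker and DeMarco \cite{BD}: two complex numbers are simultaneously preperiodic under $z^d+\lambda$ for infinitely many $\lambda$ exactly when their $d$-th powers agree. Ghioca \cite{G} proved the counterpart in characteristic $p$, where further cases arise when the points lie in $\Fpbar$ or when $d$ is a power of $p$. His theorem was extended to other families in \cite{GH,LN1,LN2}.

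The \emph{colliding orbits problem} asks when $C$ is infinite; here too, one parameter has to satisfy two conditions. Asgarli and Ghioca \cite{AG} solved it when the three points do not all lie in a finite field. For the corresponding problem over number fields, see \cite{GS}.

\subsection{The main result}

We give a new proof of the following statement, which is \cite[Theorem~1.1]{AG}.

\begin{theorem}[Asgarli--Ghioca]\label{thm:main}
Suppose that no finite subfield of $L$ contains all of $\alpha_1,\alpha_2,\beta$. Then $C(\alpha_1,\alpha_2;\beta)$ is infinite if and only if exactly one of the following holds:
\begin{itemize}
\item[(A)] $\alpha_1^d=\alpha_2^d$;
\item[(B)] $d=p^\ell$ with $\ell\in\N$, there is a finite subfield $\Fq\subset L$ with $\delta_1\in\Fq^\ast$ and $\delta_2\in\Fq$, and there are $\gamma\in\Fq^\ast$ and $k,s_1,s_2\in\N$ satisfying
\begin{equation}\label{eq:system}
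\delta_1=\sum_{i=0}^{s_1-1}\gamma^{p^{ik\ell}},\qquad \delta_2=\sum_{i=0}^{s_2-1}\gamma^{p^{ik\ell}}.
\end{equation}
\end{itemize}
\end{theorem}

Besides basic algebra, the proof uses two textbook facts (see \cite[Chapters~VIII and~XII]{Lang}). The first is Noether normalization: a domain which is finitely generated over a field is integral over a polynomial subring over that field. The second is that an absolute value on a field extends to its algebraic closure.

\subsection{Connections with earlier work}

The hard part of Theorem~\ref{thm:main} is the direct implication. The proof in \cite{AG} first reduces to transcendence degree one, and then bounds the variation of the canonical height in order to produce parameters of small height. Next it invokes \cite[Theorem~4.1]{G}, a consequence of the equidistribution theorem on the Berkovich line \cite[Theorem~7.52]{BR}, to see that $\alpha_1$ and $\alpha_2$ have the same local canonical heights for every parameter. When $d$ is not a power of $p$, the local analysis of \cite[Proposition~5.1]{G} then yields (A). Lee and Nam \cite[Theorem~4.1]{LN2} have since treated all families $f(z)+\lambda$ with $f\in\Fpbar[z]$ and $f-f(0)$ not additive. Their main arithmetic input is again the equality of local heights, in the form given in \cite{GH}. We consider only $z^d+\lambda$, and for this family we need none of these steps.

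Our substitute is the argument behind Fekete's finiteness theorem for algebraic integers whose conjugates lie in a set of transfinite diameter less than one \cite{Fekete}; see \cite{Cantor,Rumely} for adelic versions. Products of differences were applied to polynomial dynamics, for a fixed map, by Baker and Hsia \cite{BH} and by Benedetto \cite{Ben}. The new ingredient is Proposition~\ref{prop:aux}, which constructs a polynomial that is small on almost all of $C$, and so makes Fekete's argument directly applicable. The size of $\alpha_1^d-\alpha_2^d$ already plays a central role in \cite[Section~5]{G}, and the leading coefficients of the polynomials $D_j$ below were used in \cite[Section~2]{LN2}.

We claim no new idea for the converse implication, and include it so that the proof is complete. In \cite{AG}, the sufficiency of (A) was derived from theorems of Moosa--Scanlon \cite{MS} and Laurent \cite{Laurent}; we reproduce instead the elementary argument of \cite[Theorem~4.3]{LN2}. Our treatment of the system~\eqref{eq:system} is a condensed form of \cite[Section~8]{AG}.

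\subsection{Plan of the paper}

In Section~\ref{sec:strategy} we divide Theorem~\ref{thm:main} into three statements and describe the method. Section~\ref{sec:prelim} collects facts about iterates and absolute values, and Section~\ref{sec:vandermonde} contains a finiteness criterion for $C$. The direct implication is proved in Section~\ref{sec:direct}, and the remaining two statements in Sections~\ref{sec:one} and~\ref{sec:system}.

\section{Strategy for the proof of Theorem~\ref{thm:main}}\label{sec:strategy}

\subsection{The direct implication}

The core of the paper is the proof of the following result.

\begin{theorem}\label{thm:direct}
Suppose that $\alpha_1,\alpha_2,\beta$ are not all in $\Fpbar$, that $\alpha_1^d\ne\alpha_2^d$, and that $C$ is infinite. Then $d$ is a power of $p$ and $\delta_1,\delta_2\in\Fpbar$.
\end{theorem}

The main case is when $d$ is not a power of $p$ and some starting point is transcendental. We choose an absolute value for which a starting point $\alpha$ is large. For all but finitely many $\lambda\in C$, the first few points of both orbits, divided by $\alpha$, are then close to roots of unity. Consequently a suitable ratio of differences of these points is close to a fixed finite field $\Fq$. This ratio is a polynomial $G(\lambda)$, so $G^q-G$ is small at these parameters. It follows that the product of the pairwise differences of many such parameters has a norm of absolute value less than $1$. This is impossible, because the parameters are integral over a polynomial ring.

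\subsection{The converse implication}

The next two results hold whether or not the points lie in $\Fpbar$.

\begin{theorem}\label{thm:one}
For any $\alpha,\beta\in L$, infinitely many $\lambda\in\Lbar$ satisfy $f_\lambda^m(\alpha)=\beta$ for some $m\in\N$.
\end{theorem}

\begin{theorem}\label{thm:system}
Let $d=p^\ell$, and let $\Fq\subseteq L$ be a finite field with $\delta_1\in\Fq^\ast$ and $\delta_2\in\Fq$. If $C$ is nonempty, then \eqref{eq:system} has a solution $(\gamma,k,s_1,s_2)\in\Fq^\ast\times\N^3$. If there is such a solution, then $C$ is infinite.
\end{theorem}

These three statements imply Theorem~\ref{thm:main}. If $C$ is infinite and (A) fails, then Theorem~\ref{thm:direct} lets us apply Theorem~\ref{thm:system} with $\Fq=\Fp(\delta_1,\delta_2)$, and (B) follows. If (A) holds, then $f_\lambda(\alpha_1)=f_\lambda(\alpha_2)$ for all $\lambda$, so $C$ is infinite by Theorem~\ref{thm:one}. If (B) holds, then $C$ is infinite by Theorem~\ref{thm:system}. Finally, (A) and (B) exclude each other, since for $d=p^\ell$ condition (A) says that $\delta_1=0$.

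\section{Preliminary results}\label{sec:prelim}

Let $A:=\Fp[\alpha_1,\alpha_2,\beta]$, and let $K$ be its field of fractions.

\subsection{Iterates as polynomials in the parameter}

For $\alpha\in\Lbar$, define
\[
P_{1,\alpha}(T):=\alpha^d+T,\qquad P_{j+1,\alpha}(T):=P_{j,\alpha}(T)^d+T.
\]
Then $P_{j,\alpha}(\lambda)=f_\lambda^j(\alpha)$, and $P_{j,\alpha}$ is monic of degree $d^{j-1}$ with coefficients in $\Fp[\alpha]$. In particular, every element of $C$ is integral over $A$, and $C\subseteq\Kbar$. For $j\in\N$ put
\[
C_j:=\left\{\lambda\in\Kbar : f_\lambda^m(\alpha_1)=f_\lambda^n(\alpha_2)=\beta\text{ for some }m,n\ge j\right\}.
\]
These sets decrease with $j$ and are stable under conjugation over $K$. Moreover $C\setminus C_j$ is finite, since each of its elements is a root of some $P_{m,\alpha_i}-\beta$ with $m<j$.

To compare the two orbits, write $z^d-1=(z-1)\prod_{i=1}^{d-1}(z-\zeta_i)$ with $\zeta_i\in\Fpbar$ (the roots are repeated if $p\mid d$), and set
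\[
\eta:=\alpha_1^d-\alpha_2^d,\qquad D_j:=P_{j,\alpha_1}-P_{j,\alpha_2},\qquad G_j:=\prod_{i=1}^{d-1}\left(P_{j,\alpha_1}-\zeta_iP_{j,\alpha_2}\right).
\]
Then
\begin{equation}\label{eq:DG}
D_1=\eta\qquad\text{and}\qquad D_{j+1}=P_{j,\alpha_1}^d-P_{j,\alpha_2}^d=D_jG_j.
\end{equation}

\begin{lemma}\label{lem:leading}
Suppose that $\eta\ne0$ and that $d$ is not a power of $p$. Then, for every $j\in\N$, the polynomial $D_j$ is nonzero, $G_j$ is nonconstant, and each has a leading coefficient of the form $c\eta^e$ with $c\in\Fpbar^\ast$ and an integer $e\ge0$.
\end{lemma}

\begin{proof}
A factor of $G_j$ with $\zeta_i=1$ equals $D_j$. A factor with $\zeta_i\ne1$ has degree $d^{j-1}$ and leading coefficient $1-\zeta_i$, and such a factor exists because $d$ is not a power of $p$. The claim now follows from \eqref{eq:DG} by induction on $j$.
\end{proof}

\subsection{Absolute values}

Every absolute value on $\Kbar$ is nonarchimedean and equals $1$ on $\Fpbar^\ast$. We begin with a form of the usual escape estimate.

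\begin{lemma}\label{lem:escape}
Let $|\cdot|$ be an absolute value on $\Kbar$, and let $a,b,\lambda\in\Kbar$ satisfy $f_\lambda^m(a)=b$. Then, for $1\le j\le m$,
\[
|f_\lambda^j(a)|\le\max\left\{1,|a|,|b|^{1/d^{m-j}}\right\}\le\max\{1,|a|,|b|\}.
\]
\end{lemma}

\begin{proof}
Put $z_0:=a$ and $z_i:=f_\lambda^i(a)$. We may assume that $|z_j|>\max\{1,|a|\}$. Let $i$ be the least index with $|z_i|>\max\{1,|a|\}$, so that $1\le i\le j$. Then $|\lambda|=|z_i-z_{i-1}^d|<|z_i|^d$. Hence $|z_{k+1}|=|z_k|^d$ for all $k\ge i$, and so $|b|=|z_j|^{d^{m-j}}$.
\end{proof}

The next lemma takes the place of the product formula, in any transcendence degree.

\begin{lemma}\label{lem:abs}
Let $t\in A\setminus\Fpbar$. There are a subfield $K_0\subseteq K$ with $[K:K_0]<\infty$ and an absolute value $|\cdot|$ on $\Kbar$ such that
\begin{itemize}
\item[(a)] if $z\in\Kbar^\ast$ is integral over $A$, then the product of the absolute values of its conjugates over $K_0$ is at least $1$;
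\item[(b)] $|t|>1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Noether normalization, $A$ is integral over a polynomial subring $A_0=\Fp[t_1,\dots,t_r]$; let $K_0$ be its field of fractions. Put $|g|:=2^{\deg g}$ for nonzero $g\in A_0$, where $\deg$ is the total degree, and extend this absolute value to $K_0$ and then to $\Kbar$.

Let $z\ne0$ be integral over $A$, hence over $A_0$. As $A_0$ is integrally closed, the minimal polynomial of $z$ over $K_0$ has coefficients in $A_0$. Its constant term is nonzero, so it has absolute value at least $1$. Its roots are the conjugates of $z$, all with the same multiplicity. This proves (a).

The minimal polynomial of $t$ has a coefficient in $A_0\setminus\Fp$, and this coefficient has absolute value greater than $1$. So some conjugate of $t$ has absolute value greater than $1$. Composing $|\cdot|$ with a suitable element of $\Aut(\Kbar/K_0)$ gives (b) and preserves (a).
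\end{proof}

\section{Bounds for Vandermonde determinants}\label{sec:vandermonde}

In this section, $K_0$ and $|\cdot|$ are as in Lemma~\ref{lem:abs}, for some choice of $t$.

\begin{lemma}\label{lem:vandermonde}
Let $Q\in\Kbar[T]$ have degree $e\ge1$ and a leading coefficient of absolute value at least $1$, and let $M\ge1$ and $c>0$. Let $\lambda_1,\dots,\lambda_N\in\Kbar$ be distinct, with $|\lambda_k|\le M$ and $|Q(\lambda_k)|\le c$ for all $k$. Then $\Delta:=\prod_{h<k}(\lambda_k-\lambda_h)$ satisfies
\[
\log|\Delta|\le\frac{N^2}{2}\cdot\frac{\log c}{e}+O(N),
\]
where the implied constant depends only on $e$, $M$ and $c$.
\end{lemma}

\begin{proof}
For $0\le i<N$, write $i=a_i+eb_i$ with $0\le a_i<e$. The polynomial $T^{a_i}Q^{b_i}$ has degree $i$. Row operations on the Vandermonde matrix therefore show that $\det\left(\lambda_k^{a_i}Q(\lambda_k)^{b_i}\right)_{i,k}$ equals $\Delta$ times a nonnegative power of the leading coefficient of $Q$. By the ultrametric inequality,
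\[
|\Delta|\le\prod_{i=0}^{N-1}M^{a_i}c^{b_i}.
\]
It remains to note that $\sum_i a_i\le eN$, and that $\sum_i b_i=\sum_i\lfloor i/e\rfloor$ differs from $N^2/(2e)$ by at most $N$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $Q\in\Kbar[T]$ be nonconstant, with a leading coefficient of absolute value at least $1$. Suppose that there are $j_0\in\N$ and $0<\theta<1$ such that $|Q(\lambda)|\le\theta$ for all $\lambda\in C_{j_0}$. Then $C$ is finite.
\end{proposition}

\begin{proof}
Let $B\ge1$ bound the absolute values of all conjugates of $\alpha_1$ and $\beta$ over $K_0$. Fix $j\ge j_0$ so large that
\[
\kappa:=\frac{\log B}{d^{j-1}}+\frac{\log\theta}{[K:K_0]\deg Q}<0.
\]
Suppose that $C$ is infinite. Then so is $C_j$. Take distinct $\lambda_1,\dots,\lambda_N\in C_j$, and put $\Delta:=\prod_{h<k}(\lambda_k-\lambda_h)$. Let $E\subset\Kbar$ be a finite normal extension of $K_0$ containing $K$ and all the $\lambda_k$, and let $\Gamma:=\Aut(E/K_0)$.

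Let $\sigma\in\Gamma$. For each $k$ there is $m\ge j$ with $f_{\sigma(\lambda_k)}^m(\sigma(\alpha_1))=\sigma(\beta)$. Lemma~\ref{lem:escape}, applied to the first and the $j$-th iterate, gives $|\sigma(\lambda_k)|\le B^d$ and $|P_{j,\sigma(\alpha_1)}(\sigma(\lambda_k))|\le B$. So Lemma~\ref{lem:vandermonde}, for the monic polynomial $P_{j,\sigma(\alpha_1)}$, yields
\begin{equation}\label{eq:all}
\log|\sigma(\Delta)|\le\frac{N^2}{2}\cdot\frac{\log B}{d^{j-1}}+O(N).
\end{equation}
If $\sigma$ fixes $K$ pointwise, then all the $\sigma(\lambda_k)$ lie in $C_{j_0}$, and the same lemma for $Q$ yields
\begin{equation}\label{eq:some}
\log|\sigma(\Delta)|\le\frac{N^2}{2}\cdot\frac{\log\theta}{\deg Q}+O(N).
\end{equation}
The implied constants depend only on $d$, $j$, $B$, $\theta$ and $\deg Q$.

The automorphisms fixing $K$ pointwise form a subgroup of index at most $[K:K_0]$ in $\Gamma$. We use \eqref{eq:some} for these and \eqref{eq:all} for the others. Since $\log\theta<0\le\log B$, we get
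\[
\frac{1}{\#\Gamma}\sum_{\sigma\in\Gamma}\log|\sigma(\Delta)|\le\frac{\kappa N^2}{2}+O(N),
\]
which is negative for large $N$. But $\Delta$ is nonzero and integral over $A$, and $\sigma(\Delta)$ runs through each of its conjugates equally often. So the left side is nonnegative by Lemma~\ref{lem:abs}(a), a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:direct}}\label{sec:direct}

\subsection{A polynomial which is small at the collision parameters}

We first construct the polynomial required by Proposition~\ref{prop:finite}.

\begin{proposition}\label{prop:aux}
Suppose that $d$ is not a power of $p$, and let $|\cdot|$ be an absolute value on $\Kbar$ with
\begin{equation}\label{eq:place}
|\eta|\ge1\qquad\text{and}\qquad R:=\max\{|\alpha_1|,|\alpha_2|\}>1.
\end{equation}
Let $\Fq\subset\Fpbar$ be a finite field containing all $d$-th roots of unity. Put $k:=1$ if $|\eta|\ge R$, and $k:=2$ otherwise. Then there is $j_0\in\N$ such that
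\[
|G_k(\lambda)^q-G_k(\lambda)|\le\theta:=R^{(1-d)/d}<1\qquad\text{for all }\lambda\in C_{j_0}.
\]
\end{proposition}

\begin{proof}
Choose $\alpha\in\{\alpha_1,\alpha_2\}$ with $|\alpha|=R$, and $j_0\ge4$ with $|\beta|\le R^{d^{j_0-4}}$. Let $\lambda\in C_{j_0}$, and put $x_j:=f_\lambda^j(\alpha_1)$ and $y_j:=f_\lambda^j(\alpha_2)$. By Lemma~\ref{lem:escape}, we have $|x_j|,|y_j|\le R$ for $1\le j\le4$.

Let $z$ be one of $x_1,x_2,x_3,y_1,y_2,y_3$. The identity $z^d-\alpha^d=f_\lambda(z)-f_\lambda(\alpha)$ shows that
\[
\left|(z/\alpha)^d-1\right|\le R^{1-d}=\theta^d.
\]
Splitting $(z/\alpha)^d-1$ into $d$ linear factors, we see that $z/\alpha$ is at distance at most $\theta$ from a $d$-th root of unity. In particular $|z|=R$. Since $D_j(\lambda)=x_j-y_j$, we can also write
\begin{equation}\label{eq:close}
D_j(\lambda)/\alpha=c_j+\varepsilon_j\quad\text{with }c_j\in\Fq\text{ and }|\varepsilon_j|\le\theta\qquad(j=1,2,3).
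\end{equation}

We claim that $|D_k(\lambda)|\ge R$. For $k=1$ this is the inequality $|\eta|\ge R$. For $k=2$ we have $1\le|\eta|<R$, and
\[
D_2(\lambda)=\eta\prod_{i=1}^{d-1}(x_1-\zeta_iy_1)=\eta\prod_{i=1}^{d-1}\bigl(\eta+(1-\zeta_i)y_1\bigr).
\]
The factors with $\zeta_i\ne1$ have absolute value $R$, and there is at least one of them. All other factors equal $\eta$. This proves the claim.

By the claim and \eqref{eq:close}, we have $c_k\ne0$, and so $|c_k|=|c_k+\varepsilon_k|=1$. As $G_k(\lambda)=D_{k+1}(\lambda)/D_k(\lambda)$, the element
\[
\varepsilon:=G_k(\lambda)-\frac{c_{k+1}}{c_k}=\frac{c_k\varepsilon_{k+1}-c_{k+1}\varepsilon_k}{c_k(c_k+\varepsilon_k)}
\]
satisfies $|\varepsilon|\le\theta$. Finally $c_{k+1}/c_k\in\Fq$, so $G_k(\lambda)^q-G_k(\lambda)=\varepsilon^q-\varepsilon$, which has absolute value at most $\theta$.
\end{proof}

\subsection{The degree is a power of the characteristic}\label{subsec:degree}

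We now assume the hypotheses of Theorem~\ref{thm:direct}; in particular $\eta\ne0$. Suppose that $d$ is not a power of $p$.

First let $\alpha_1,\alpha_2\in\Fpbar$, so that $\beta\notin\Fpbar$; here we argue as in \cite[Subsection~3.2]{AG}. If $P_{m,\alpha_1}(\lambda)=P_{n,\alpha_2}(\lambda)=\beta$, then $\lambda$ is transcendental over $\Fpbar$, and therefore $P_{m,\alpha_1}=P_{n,\alpha_2}$ in $\Fpbar[T]$. Comparing degrees gives $m=n$. Thus $D_m=0$, contrary to Lemma~\ref{lem:leading}.

So some $\alpha_i$ is not in $\Fpbar$. Apply Lemma~\ref{lem:abs} with $t=\eta$ if $\eta\notin\Fpbar$, and with $t=\alpha_i$ if $\eta\in\Fpbar^\ast$. In both cases \eqref{eq:place} holds. Let $k$ and $q$ be as in Proposition~\ref{prop:aux}. By Lemma~\ref{lem:leading}, the polynomial $Q:=G_k^q-G_k$ is nonconstant, and its leading coefficient has absolute value at least $1$. Propositions~\ref{prop:aux} and~\ref{prop:finite} now show that $C$ is finite, a contradiction. Hence $d$ is a power of $p$.

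\subsection{Conclusion of the proof}\label{subsec:additive}

Whenever $d$ is a power of $p$, each $f_\lambda$ is a bijection of $\Lbar$, and
\begin{equation}\label{eq:additive}
f_\lambda^j(z+w)=f_\lambda^j(z)+w^{d^j}.
\end{equation}
In particular, $f_\lambda$ permutes the additive cosets in $\Lbar$ of any subfield of $\Fpbar$.

If $\delta_1\notin\Fpbar$, then Lemma~\ref{lem:abs} provides an absolute value with $|\delta_1|>1$. For each $j$ we may pick $\lambda\in C_j$, and then Lemma~\ref{lem:escape} gives
\[
|\delta_1|^{d^j}=|f_\lambda^j(\alpha_2)-f_\lambda^j(\alpha_1)|\le\max\{1,|\alpha_1|,|\alpha_2|,|\beta|\}.
\]
This fails for large $j$. So $\delta_1\in\Fpbar$.

Now take $\lambda\in C$, with $f_\lambda^m(\alpha_1)=f_\lambda^n(\alpha_2)=\beta$. Since $f_\lambda$ is injective and $\alpha_1\ne\alpha_2$, the integer $h:=|m-n|$ is positive. Both $f_\lambda^m$ and $f_\lambda^n$ map the coset $\alpha_1+\Fpbar=\alpha_2+\Fpbar$ onto $\beta+\Fpbar$, so $f_\lambda^h$ preserves each of these cosets. By \eqref{eq:additive},
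\[
\delta_2^{d^h}-\delta_2=\bigl(f_\lambda^h(\beta)-\beta\bigr)-\bigl(f_\lambda^h(\alpha_1)-\alpha_1\bigr)\in\Fpbar.
\]
Hence $\delta_2\in\Fpbar$, and Theorem~\ref{thm:direct} is proved.\qed

\begin{remark}
The same argument proves the main case of \cite[Theorem~1.1]{G}: if $d$ is not a power of $p$, if $\eta\ne0$, and if $\alpha_1,\alpha_2$ are not both in $\Fpbar$, then the set $S$ of parameters making both points preperiodic is finite. Indeed, take $\beta=0$. The elements of $S$ are integral over $A$, the set $S$ is stable under conjugation over $K$, and the proof of Lemma~\ref{lem:escape} shows that the orbit of a preperiodic point $a$ is bounded by $\max\{1,|a|\}$. So Propositions~\ref{prop:finite} and~\ref{prop:aux} hold with $S$ in place of $C$ and of every $C_j$, and the last paragraph of Subsection~\ref{subsec:degree} applies.
\end{remark}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

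The following argument is due to Lee and Nam \cite[Theorem~4.3]{LN2}. Put $W_m:=P_{m,\alpha}-\beta$, and let $h\in\N$. Applying $z\mapsto z^d+T$ a total of $h$ times to the congruence $P_{m,\alpha}\equiv\beta\pmod{W_m}$, we get $W_{m+h}\equiv P_{h,\beta}-\beta\pmod{W_m}$. Hence
\begin{equation}\label{eq:gcd}
\deg\gcd(W_m,W_{m+h})\le d^{h-1}.
\end{equation}
Suppose that the polynomials $W_m$ have only $r$ distinct roots altogether. Each of the $r+1$ polynomials $W_m,\dots,W_{m+r}$ has a root of multiplicity at least $d^{m-1}/r$, and for two of them this root is the same. Then \eqref{eq:gcd} gives $d^{m-1}/r\le d^{r-1}$, which is false for large $m$.\qed

\section{Proof of Theorem~\ref{thm:system}}\label{sec:system}

The finite set $U:=\alpha_1+\Fq$ contains $\alpha_1$, $\alpha_2$ and $\beta$. Recall from Subsection~\ref{subsec:additive} that each $f_\lambda$ is a bijection which permutes the cosets of $\Fq$. Suppose that
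\begin{equation}\label{eq:return}
f_\lambda^k(\alpha_1)=\alpha_1+\gamma\qquad\text{with }k\in\N\text{ and }\gamma\in\Fq.
\end{equation}
Then $f_\lambda^k$ permutes $U$. By \eqref{eq:additive} and induction on $s$, the cycle of $\alpha_1$ under this permutation consists of the points
\[
f_\lambda^{ks}(\alpha_1)=\alpha_1+\sum_{i=0}^{s-1}\gamma^{p^{ik\ell}}\qquad(s\in\N).
\]
So, under \eqref{eq:return}, the points $\alpha_1,\alpha_2,\beta$ lie on one cycle of $f_\lambda^k$ if and only if \eqref{eq:system} holds for some $s_1,s_2\in\N$.

Assume first that $f_\lambda^m(\alpha_1)=f_\lambda^n(\alpha_2)=\beta$ for some $\lambda\in\Lbar$ and $m,n\in\N$. Then $f_\lambda^m(U)=f_\lambda^n(U)=U$. Let $k\in\N$ be least with $f_\lambda^k(U)=U$, and define $\gamma$ by \eqref{eq:return}. Since $k$ divides $m$ and $n$, the three points lie on one cycle of $f_\lambda^k$. Thus \eqref{eq:system} holds for some $s_1,s_2\in\N$, and $\gamma\ne0$ because $\delta_1\ne0$.

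Conversely, let $(\gamma,k,s_1,s_2)$ solve \eqref{eq:system}. For every $\lambda$ satisfying \eqref{eq:return}, the three points lie on one cycle of $f_\lambda^k$, and so $\lambda\in C$. There are exactly $d^{k-1}$ such $\lambda$, because $P_{k,\alpha_1}$ has derivative $1$. If $q=p^r$, then \eqref{eq:system} is unchanged when $k$ is replaced by $k+r$. So $k$ may be taken arbitrarily large, and $C$ is infinite.\qed

\end{document}
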